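# EKR robustness of PGL(2,q) by evaluation at one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunderson, Meagher, Morris, Pantangi and Shirazi proved that the Erdős–Ko–Rado bound for $\mathrm{PGL}(2,q)$ survives the deletion of fewer than $q(q-1)/2$ inverse pairs of derangements, and that this threshold is sharp. We give a short proof from first principles: evaluation at a suitable point of $\mathbb F_{q^2}\setminus\mathbb F_q$ is injective on every independent set. The same argument shows that $\mathrm{PGL}(3,q)$ is EKR robust.

## 1. Introduction

Let $G$ be a transitive permutation group of degree $n$. Let $\mathrm{Der}(G)$ be its set of *derangements*, the elements with no fixed point. A *label* is a set $\{g,g^{-1}\}$ with $g\in\mathrm{Der}(G)$.

For a union of labels $D$, let $\Gamma_D$ be the graph on $G$ in which $g$ and $h$ are adjacent when $g^{-1}h\in\mathrm{Der}(G)\setminus D$. A point stabiliser is independent, so the independence number satisfies $\alpha(\Gamma_D)\ge |G|/n$.

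For distinct points $i,j$, let $D_{i\to j}$ be the set of derangements sending $i$ to $j$. Let $\mathbf d_G$ be the minimum, over $i\neq j$, of the number of labels meeting $D_{i\to j}$. Following [1], $G$ is *EKR robust* if $\alpha(\Gamma_D)=|G|/n$ whenever $D$ has fewer than $\mathbf d_G$ labels.

We take the main theorem of [1] to be the following. It gives the only infinite family of EKR robust groups in that paper with $\mathbf d_G>1$.

**Theorem 1** ([1, Theorem 5.2]). *Let $q$ be any prime power, and let $G=\mathrm{PGL}(2,q)$ act on the projective line. If $D$ has fewer than $q(q-1)/2$ labels, then $\alpha(\Gamma_D)=q(q-1)$. Moreover $\mathbf d_G=q(q-1)/2$, so $G$ is EKR robust.*

### Previous work

Meagher and Spiga [2] proved the case $D=\emptyset$ using the character table of $G$ and Hoffman's bound. They also determined the extremal sets in that case, and later treated $\mathrm{PGL}(3,q)$ with $D=\emptyset$ [3].

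The only proof of Theorem 1 that I know of is the one in [1]. It rests on five inputs:

1. the existence of a cyclic subgroup of order $q+1$ that is a clique (a Singer subgroup);
2. the number of its conjugates, taken from Dickson's classification of subgroups [4];
3. the theorem that distinct conjugates intersect trivially;
4. the clique–coclique bound for vertex-transitive graphs;
5. the number of derangements, taken from [2], together with their cycle structure, to compute $\mathbf d_G$.

### What is new

Section 2 proves all of Theorem 1 without quoting or reproving any of these five inputs. It uses only the quadratic extension of $\mathbb F_q$ and the fact that a non-identity Möbius map has at most two fixed points.

The action on $\mathbb F_{q^2}\setminus\mathbb F_q$ is classical; compare the finite upper half-planes in [5]. Its point stabilisers are the Singer subgroups, so our pigeonhole step is the counterpart of the one in [1]. The simplification comes from counting points instead of subgroups. The single evident count $|\mathbb F_{q^2}\setminus\mathbb F_q|=q(q-1)$ then gives both the bound and the threshold. Our sharpness example is a subset of the "binary star" of [1].

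Sections 3 and 4 are not needed for Theorem 1. Section 3 extends it to $\mathrm{PGL}(3,q)$, which appears to be new. Section 4 gives short proofs of the other robustness theorem of [1], on generalised dihedral groups, and of its one-label refinement.

## 2. Proof of Theorem 1

The group $G$ consists of the Möbius maps $x\mapsto (ax+b)/(cx+d)$ with $a,b,c,d\in\mathbb F_q$ and $ad\ne bc$. These maps permute $\mathbb F_{q^2}\cup\{\infty\}$ and preserve $\mathbb F_q\cup\{\infty\}$. Hence they permute
$$Z=\mathbb F_{q^2}\setminus\mathbb F_q,\qquad |Z|=q(q-1).$$
The word "derangement" always refers to the action on $\mathbb F_q\cup\{\infty\}$.

An element $g\neq1$ has at most two fixed points in $\mathbb F_{q^2}\cup\{\infty\}$: the roots of the nonzero polynomial $cx^2+(d-a)x-b$, together with $\infty$ if $c=0$. If $g$ fixes $z\in Z$, then it also fixes the conjugate $z^q\in Z\setminus\{z\}$, and so fixes nothing else. Thus
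$$\text{a non-identity element that fixes a point of } Z \text{ is a derangement.}\tag{$*$}$$

**The bound.** Suppose $D$ has fewer than $|Z|/2$ labels. An element and its inverse have the same fixed points, so each label accounts for at most two points of $Z$. Hence some $z\in Z$ is fixed by no element of $D$.

If $g\ne h$ and $g(z)=h(z)$, then $g^{-1}h$ fixes $z$. It is a derangement by $(*)$, and it lies outside $D$ by the choice of $z$. So $g$ and $h$ are adjacent in $\Gamma_D$. Therefore $g\mapsto g(z)$ maps every independent set injectively into $Z$, and
$$\alpha(\Gamma_D)\le |Z|=q(q-1).$$
The $q(q-1)$ maps $x\mapsto ax+b$, which form the stabiliser of $\infty$, give equality.

**The threshold.** A derangement sending $\infty$ to $0$ has the form $x\mapsto b/(x+d)$, where $x^2+dx-b$ has no root in $\mathbb F_q$. There are $|Z|/2$ such quadratics, one for each conjugate pair in $Z$. Hence $\mathbf d_G\le|Z|/2$, which already proves that $G$ is EKR robust.

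**Sharpness.** Take any $i\ne j$, let $D$ be the union of the labels meeting $D_{i\to j}$, and choose $g\in G$ with $g(i)=j$. For each $h$ in the stabiliser $G_j$, the element $h^{-1}g$ sends $i$ to $j$, so it is not in $\mathrm{Der}(G)\setminus D$. Thus $G_j\cup\{g\}$ is an independent set of size $|Z|+1$. By the bound, $D$ has at least $|Z|/2$ labels. Hence $\mathbf d_G=|Z|/2$. ∎

## 3. The same argument for PGL(3,q)

Question 7.6 of [1] asks for further examples of EKR robust groups. Replacing the quadratic extension by the cubic one gives an infinite family.

**Theorem 2.** *For every prime power $q$, the group $G=\mathrm{PGL}(3,q)$ is EKR robust in its action on the points of the projective plane, and*
$$\mathbf d_G=\tfrac13(q^3-q)(q^3-q^2).$$

*Proof.* Let $Z$ be the set of points of the projective plane over $\mathbb F_{q^3}$ whose three coordinates are linearly independent over $\mathbb F_q$. The group $G$ permutes $Z$. Scaling the first coordinate to $1$ gives
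$$|Z|=(q^3-q)(q^3-q^2)=\frac{|G|}{q^2+q+1},$$
which is the order of a point stabiliser in the original action.

First we check $(*)$. Let $M\in\mathrm{GL}(3,q)$ be non-scalar, and suppose $Mv=\lambda v$ with $[v]\in Z$. If $\lambda\in\mathbb F_q$, then a nonzero row of $M-\lambda I$ gives an $\mathbb F_q$-linear relation among the coordinates of $v$, which is impossible. So $\lambda$ has degree $3$ over $\mathbb F_q$, and the characteristic polynomial of $M$ is irreducible. Hence $M$ has no eigenvalue in $\mathbb F_q$ and represents a derangement.

Next, every derangement fixes exactly three points of $Z$. Indeed, if $M$ represents a derangement, its characteristic polynomial is a cubic with no root in $\mathbb F_q$. This cubic is irreducible and has three distinct roots in $\mathbb F_{q^3}$, so $M$ fixes exactly three projective points $[v]$ over that field. For each of them, the row vectors $u\in\mathbb F_q^3$ with $uv=0$ form a proper subspace invariant under $u\mapsto uM$. By irreducibility this subspace is zero, so $[v]\in Z$.

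Now suppose $D$ has fewer than $|Z|/3$ labels. Then some $z\in Z$ is fixed by no element of $D$. As in Section 2, evaluation at $z$ is injective on independent sets, so $\alpha(\Gamma_D)=|Z|$.

Distinct $g,h\in D_{i\to j}$ cannot fix a common point of $Z$: by $(*)$, $g^{-1}h$ would be a derangement, yet it fixes $i$. Hence $\mathbf d_G\le|D_{i\to j}|\le|Z|/3$. The independent set $G_j\cup\{g\}$ from the sharpness argument gives $\mathbf d_G\ge|Z|/3$. ∎

## 4. Generalised dihedral groups

Let $A$ be a finite abelian group, written additively, with $2A\ne\{0\}$. The generalised dihedral group $G$ over $A$ consists of the permutations
$$t_a(x)=x+a,\qquad r_a(x)=a-x\qquad(a\in A)$$
of $A$. Here $t_a$ is a derangement exactly when $a\neq0$, and $r_a$ is a derangement exactly when $a\notin2A$. We have
$$t_a^{-1}t_b=t_{b-a},\qquad r_a^{-1}r_b=t_{a-b},\qquad t_a^{-1}r_b=r_{b-a}.\tag{1}$$

**Theorem 3** ([1, Theorem 4.2 and Proposition 4.4]). *The group $G$ is EKR robust both in its regular action and in its action on $A$. In the action on $A$, if $D$ is a single label, then*
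$$\alpha(\Gamma_D)=\begin{cases}6&\text{if } D=\{t_a,t_{-a}\}\text{ and } 3a=0,\\ 4&\text{if } D=\{t_a,t_{-a}\},\ a\in2A\text{ and }3a\ne0,\\ 2&\text{otherwise.}\end{cases}$$

*Proof.* In the regular action, $\Gamma_\emptyset$ is complete and $\mathbf d_G=1$, so $G$ is EKR robust.

In the action on $A$, equation (1) shows that the $t_a$ form one clique and the $r_a$ form another. Thus $\alpha(\Gamma_\emptyset)=2=|G|/|A|$. For $0\neq j\in2A$ we have $D_{0\to j}=\{t_j\}$. So $\mathbf d_G\le1$, and $G$ is EKR robust.

Deleting a label $\{r_a\}$ leaves both cliques intact, so the independence number stays $2$.

Now let $D=\{t_a,t_{-a}\}$. By (1), a set $\{t_x:x\in X\}\cup\{r_y:y\in Y\}$ is independent exactly when
$$X-X\subseteq\{0,\pm a\},\qquad Y-Y\subseteq\{0,\pm a\},\qquad Y-X\subseteq2A.$$
Let $w$ be the largest size of a set $X$ satisfying the first condition. Translating $X$ to contain $0$ shows that $w=3$ if $3a=0$, and $w=2$ otherwise.

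If $a\in2A$, we may take $Y=X$, so $\alpha(\Gamma_D)=2w$. This covers the case $3a=0$, since then $a=-2a\in 2A$.

If $a\notin2A$, then $w=2$. When $X$ and $Y$ are both nonempty, the third condition places them in a single coset of $2A$, which forces $|X|=|Y|=1$. Hence $\alpha(\Gamma_D)=2$. ∎
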